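# Stable and least unstable synchronized states of weakly coupled Chebyshev map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight of a periodic state in a chaotic lattice field theory is set by its Bravais stability exponent. For synchronized states of coupled Chebyshev maps $T_N$, this exponent has been worked out for periods one and two. Here all periods are treated at once. For every degree $N$, the infimum of the exponents tends to $\frac23\ln N$ as the coupling vanishes, outside a set of couplings of density zero, although it equals $\ln N$ on the uncoupled lattice. The measure of the couplings at which it falls below any smaller positive level is determined up to constant factors. For $T_2$, all stable synchronized states at weak coupling are classified. They occupy a single sequence of intervals, with period $n$ or $2n$ in the $n$th one, and the asymptotic edges of these intervals are computed.

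## 1. Introduction

Consider a field $\phi_{s,t}\in[-1,1]$ on the integer spacetime lattice, evolving by the diffusive rule [1]

$$
\phi_{s,t+1}=(1-a)T_N(\phi_{s,t})+\frac a2\,(\phi_{s-1,t}+\phi_{s+1,t}),\tag{1}
$$

with coupling $0<a<1$ and Chebyshev polynomial $T_N$, $N\ge2$. Beck used such lattices as a deterministic source of noise for field quantization [2]. In spatiotemporal periodic orbit theory, each periodic solution is weighted by its Bravais exponent $\lambda$, the logarithm of the orbit Jacobian determinant per lattice site [3].

The simplest solutions are the synchronized ones, which do not depend on $s$. Their linearization splits into Bloch modes [4,5]. Lippolis [6] evaluated $\lambda$ for the steady states and for the period-2 state of the $T_2$ lattice, using numerical integration where stable and unstable modes coexist.

The closest work on long periods is Dettmann's [5]. By matched asymptotics for $N=2,3$, he found a family of stable states accumulating at $a=0$, located for $N=2$ at $a\sim\pi^2/(3\cdot4^n)$. He followed the simplest itinerary only, and checked stability at one coupling per period. Related studies concern period-multiplying cascades in coupled maps [7] and the log-periodic scaling of invariant densities [8].

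Two questions are left open by these works, and both involve every period and itinerary. How small can $\lambda$ be at a given weak coupling? Which states have $\lambda=0$? The first is answered here for all $N$ (Theorem 1), and the second for $N=2$ (Theorem 2). In particular, Dettmann's family and its first period doubling turn out to be the only stable synchronized states of the weakly coupled $T_2$ lattice.

Section 2 evaluates $\lambda$ for an arbitrary period. Section 3 relates it to the passages of the orbit near critical points. The theorems are stated and proved in sections 4.1 and 4.2, and discussed in section 5. The Appendix solves a limiting stability problem for the quadratic map.

## 2. Bravais exponent in reciprocal space

A synchronized state of period $\tau$ is a cycle $\phi_0,\dots,\phi_{\tau-1}$ of

$$
f(\phi)=(1-a)T_N(\phi)+a\phi .\tag{2}
$$

Write $z=f'(\phi)/2$ and $w=a\sin^2(k/2)$. The multiplier of the mode with wavenumber $k$ is

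$$
\Lambda(w)=\prod_{t=0}^{\tau-1}\big[(1-a)T_N'(\phi_t)+a\cos k\big]=\prod_{t=0}^{\tau-1}2(z_t-w).\tag{3}
$$

At time frequency $k_1$, the orbit Jacobian operator reduces to a cyclic bidiagonal matrix, whose determinant has modulus $|e^{i\tau k_1}-\Lambda|$. As for the Mahler measures of [9], Jensen's formula performs the frequency integral:

$$
\lambda=\frac1{4\pi^2}\int_{-\pi}^{\pi}\!dk\int_{-\pi/\tau}^{\pi/\tau}\!dk_1\,\ln|e^{i\tau k_1}-\Lambda|
=\frac1{\pi\tau}\int_0^\pi\ln^+|\Lambda|\,dk .\tag{4}
$$

A state is called *stable* if $\lambda=0$, that is, if $|\Lambda|\le1$ on $[0,a]$.

The remaining integral also has a closed form. Let $|\zeta_t|\le1$ solve $\zeta_t+\zeta_t^{-1}=2(1-a)T_N'(\phi_t)/a$. The $t$th factor of (3) equals $\frac{a}{2\zeta_t}(1+\zeta_te^{ik})(1+\zeta_te^{-ik})$. Termwise integration of the logarithmic series gives

$$
\lambda=\frac1{\pi\tau}\sum_{i,t}\Big[k\ln\frac a{2|\zeta_t|}-\operatorname{Im}\big(\mathrm{Li}_2(-\zeta_te^{ik})-\mathrm{Li}_2(-\zeta_te^{-ik})\big)\Big]_{k_i^-}^{k_i^+},\tag{5}
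$$

where $(k_i^-,k_i^+)\subset[0,\pi]$ are the finitely many intervals on which $|\Lambda|>1$. This holds for every period and coupling, and covers the integrals left to numerics in [6].

For uniform $k$, the variable $w$ follows the arcsine law of $[0,a]$. The arcsine law $\nu_I$ of an interval $I$ with midpoint $W_0$ and half-length $e$ has the classical potential

$$
g_I(Z):=\exp\!\int\ln\big(2|Z-W|\big)\,d\nu_I(W)=
\begin{cases}e,&Z\in I,\\ |Z-W_0|+\sqrt{(Z-W_0)^2-e^2},&Z\notin I.\end{cases}\tag{6}
$$

In particular, $g_I(Z)$ is at least half the distance from $Z$ to the farther end of $I$.

## 3. Excursions from the critical zone

From now on $N$ is fixed and $a$ is small. The letter $C$ denotes positive constants independent of $a$ and of the orbit, and $X\asymp Y$ means $1/C\le X/Y\le C$. Put

$$
\epsilon=\sqrt a,\qquad L=\log_N(1/\epsilon).
$$

The *critical zone* is the set $|z|\le\epsilon$. It consists of one short interval around each critical point $\xi$ of $f$. Splitting orbits at their returns to such a zone, and comparing parameter with phase-space derivatives, are techniques of Jakobson and of Benedicks and Carleson [10]. The estimates needed here are derived below.

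### 3.1 The exponent as a sum over returns

Let $\phi_-=-1$ for odd $N$. For even $N$, let $\phi_-$ be the solution of $f=1$ just below $-1$. Then $h(\phi)=\sqrt{(1-\phi)(\phi-\phi_-)}$ satisfies

$$
h(f(\phi))=h(\phi)\,q(\phi),\tag{7}
$$

where $q^2$ is a polynomial, because $h(f)^2$ vanishes at $1$ and at $\phi_-$. At $a=0$ one has $q=|T_N'|/N$. For $a>0$, each critical value lies inside $[\phi_-,1]$ at a distance $\asymp a$ from an end. Hence

$$
q^2=(2z/N)^2+O(a),\qquad q^2\asymp z^2+a,\qquad q\le N+O(a).\tag{8}
$$

Write $q_t=q(\phi_t)$, and call $t$ a *visit* if $|z_t|\le1$. At a visit $h\asymp1$. If $t+m$ is a visit and $1\le m\le4L$, iterating (7) gives

$$
q_t\ge N^{-m}/C .\tag{9}
$$

Thus a return to the critical zone takes at least $L-C$ steps. Moreover, every orbit segment of length $n$ satisfies

$$
\sum_t\epsilon/q_t\le C(1+n/L).\tag{10}
$$

Indeed, a time that is not a visit contributes at most $C\epsilon$, and the last visit contributes at most $C$. A visit followed by the next after $m$ steps contributes at most $C\min(1,N^{m-L})\le Cm/L$.

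For $|z_t|\ge\epsilon/2$ and $0\le w\le a$, Eq. (8) gives $\ln(2|z_t-w|/q_t)=\ln N+O(\epsilon/q_t)$. If $|z_t|\ge\epsilon/2$ for $1\le t<n$, and $h(\phi_1)\ne0$, then (7) and (10) yield

$$
\prod_{t=1}^{n-1}2|z_t-w|=N^n\,\frac{h(\phi_n)}{h(\phi_1)}\,e^{O(1+n/L)}.\tag{11}
$$

Now cut a cycle at its points in the zone. Let $y_i$ be their successive $z$-values, $n_i$ the return times, and $M_i(w)$ the part of the product (3) belonging to the $i$th excursion. One step after a point of the zone, $h\asymp\epsilon$. Therefore

$$
|M_i(w)|=\epsilon^{-1}N^{n_i}\,|y_i-w|\,e^{O(n_i/L)}.\tag{12}
$$

Define the *depth* of the $i$th passage by

$$
\ell_i=\log_N\frac{\epsilon}{\max(|y_i|,a)}\in[0,L].
$$

Let $I\subset[0,a]$ be an interval whose length is a fixed fraction of $a$. By (6) and (12),

$$
n_i-\ell_i-\frac{Cn_i}L\le\int\log_N|M_i|\,d\nu_I\le\max_{[0,a]}\log_N|M_i|\le n_i-\ell_i+\frac{Cn_i}L,\tag{13}
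$$

with $C$ depending on that fraction. Inserting this in (4) gives, uniformly in the period,

$$
\frac{\lambda}{\ln N}=1-\frac1\tau\sum_i\ell_i+O(1/L).\tag{14}
$$

For a cycle that avoids the zone, (14) follows by applying (11) to many repeats. The only exceptions are fixed points at $\pm1$, where $\lambda=2\ln N+O(a)$.

The bound $\ell_i\le L$ expresses the effect of the spatial modes: approaching a critical point more closely than $a$ brings no further stabilization.

### 3.2 Dependence on the coupling

Near a critical point $\xi=\xi(a)$, use the coordinate $v=|f(\phi)-f(\xi)|\asymp z^2$. With $\varsigma=\operatorname{sign}f''(\xi)$, the $n$th iterate is

$$
F_n(a,v)=f^{n-1}\big(f(\xi)+\varsigma v\big).
$$

If $v=O(a)$, $n\le4L$ and $|z_t|\ge\epsilon/2$ for $1\le t<n$, then

$$
|\partial_vF_n|\asymp N^nh(F_n)/\epsilon,\qquad \partial_aF_n/\partial_vF_n\asymp1 .\tag{15}
$$

The first relation is (11) at $w=0$. For the second, the chain rule gives

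$$
\frac{\partial_aF_n}{\partial_vF_n}=\varsigma\sum_{t=0}^{n-1}\frac{\phi_t-T_N(\phi_t)}{(f^t)'(\phi_1)},\qquad\phi_0=\xi .
$$

Along the orbit $h\ge\epsilon/C$, since $q\ge\epsilon/C$ everywhere and $q>1$ near the ends. By (11), the $t$th term is then $O(N^{-t})$. As $a\to0$, the first term tends to $1+\varsigma\xi(0)>0$, the second to $0$ or $2/N^2$, and each later term to $0$. This proves (15).

Four consequences will be used. The coupling is restricted to a block $[A/2,A]$, on which $\epsilon$ varies by a bounded factor and $L$ by a bounded amount.

**(a) Returns persist.** Suppose that a point $(a,v)$ of the zone first returns at time $n\le4L$. Put $r_n=\rho\,\epsilon N^{-n}$, with $\rho$ small and fixed, and consider the box

$$
|a'-a|\le r_n,\qquad |v'-v|\le r_n,\qquad v'\ge0 .
$$

On this box the intermediate iterates keep $|z_t|\ge\epsilon/2$, and $F_n$ stays within $C\rho$ of a critical point. Its two partial derivatives have a common constant sign and size $\asymp N^n/\epsilon$.

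The proof is an induction on $t$. If the earlier iterates obey the bound, (15) shows that $z_t$ moves by at most $C\rho N^{t-n}$. For $t<n$ this is at most $C\rho|z_t|$, by (8) and (9), so the bound persists. At $t=n$ one has $h(F_n)\asymp1$, and (15) gives the derivatives.

**(b) Close returns are rare.** Let $E_n(\delta)$ be the set of couplings in the block for which some point of the zone first returns at time $n\le4L$, with $|z_n|\le\delta$ and $z_0^2\le\delta\epsilon N^{-n}$. Then

$$
|E_n(\delta)|\le C\delta A .\tag{16}
$$

It suffices to take $\delta$ small, and to fix the critical points $\xi,\xi'$ of departure and arrival. The box then reaches $v=0$. At every coupling of $E_n(\delta)$, the function $F_n(a,0)-\xi'(a)$ is $O(\delta)$, and it is monotone with slope of size $\asymp N^n/\epsilon$ within a distance $r_n$. Hence $E_n(\delta)$ fills a fraction $O(\delta)$ of each interval of length $r_n$. Since $r_n\le CA$, Eq. (16) follows.

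**(c) Returns do occur.** Let $L\le n\le4L$. Every segment of zone points of length $C_1\epsilon N^{-n}$, parallel to the $a$- or $v$-axis, contains a point that returns by time $n$, provided the constant $C_1$ is large.

Otherwise (15) holds along the whole segment. Rescale $[\phi_-,1]$ to $[-1,1]$ and take the arccosine of $F_n$. This angle is monotone with slope of size $\asymp N^n/\epsilon$, since the dependence of $\phi_-$ on $a$ adds only $O(1/\epsilon)$. It would therefore vary by more than $\pi$.

**(d) Closing an orbit.** Suppose that $F_n(a,v_0)=\xi$, with $v_0=O(a)$. Both ends of the interval $v\le v_0$ around $\xi$ are sent to $\xi$ by $f^n$, so this interval contains a fixed point of $f^n$. By (14), its cycle satisfies

$$
\frac\lambda{\ln N}\le1-\frac1n\min\Big\{L,\ \frac12\log_N\frac a{v_0}\Big\}+\frac CL .\tag{17}
$$

To arrange such a return, fix $m_0$ so large that the solutions of $T_N^{m_0}(\psi)=\xi(0)$ divide $[-1,1]$ into intervals much shorter than $\rho$. These roots are simple, so they continue to smooth *targets* $\psi(a)$ with $f^{m_0}(\psi(a))=\xi(a)$. In a box of order $m$, the image under $F_m$ of any axis-parallel segment of length $r_m/4$ crosses a target. At the crossing, (17) applies with $n=m+m_0$.

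## 4. Spatiotemporal stability at weak coupling

### 4.1 The least unstable state

Let $\lambda_*(a)$ be the infimum of $\lambda$ over all synchronized periodic states. At $a=0$, Eq. (7) gives $\lambda=\ln N$ for every cycle inside $(-1,1)$, so $\lambda_*(0)=\ln N$.

**Theorem 1.** *Let $N\ge2$.*

*(i) For every $\eta>0$, the fraction of couplings in $(0,A]$ with $|\lambda_*(a)-\frac23\ln N|>\eta$ tends to zero as $A\to0$.*

*(ii) For fixed $0<x<2/3$ and small $A$,*

$$
\big|\{a\le A:\ \lambda_*(a)\le x\ln N\}\big|\asymp S_x(A):=
\begin{cases}
A^{2-x},&0<x<\frac12,\\
A^{3/2}\ln(1/A),&x=\frac12,\\
A^{(4-5x)/(2-2x)},&\frac12<x<\frac23 .
\end{cases}\tag{18}
$$

It is enough to estimate one block, and then to sum over the blocks ending at $A,A/2,A/4,\dots$

*Upper bound in (ii).* For $1/3\le\gamma\le1$, put $\delta_n=\epsilon N^{(1-2\gamma)n}$. Remove from the block the sets $E_n(C\delta_n)$ with $L-C\le n\le L/\gamma$. At any remaining coupling, take any cycle and set $e_i=\ell_i-\gamma n_i$.

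If $e_i>0$, then $n_i<L/\gamma$ and $y_i^2<\delta_{n_i}\epsilon N^{-n_i}$. Since the coupling was not removed, $|y_{i+1}|>\delta_{n_i}$, and so $\ell_{i+1}<(2\gamma-1)n_i$. Using $\ell_i\le L$ and $n_i,n_{i+1}\ge L-C$, one finds

$$
e_i+e_{i+1}\le L-(1-\gamma)n_i-\gamma n_{i+1}\le C .
$$

Pair each index having $e_i>C$ with its successor. The successor has $e_{i+1}<0$, so the pairs are disjoint. A cycle has at most $\tau/(L-C)$ returns, whence $\sum e_i\le C\tau/L$. By (14),

$$
\lambda_*\ge(1-\gamma-C/L)\ln N .
$$

Choose $\gamma=1-x-C_2/L$ with $C_2$ large. Then $\lambda_*>x\ln N$ at all remaining couplings. By (16), the removed measure is at most a constant times

$$
A\sum_{L-C\le n\le L/\gamma}\delta_n\asymp S_x(A).\tag{19}
$$

The first term dominates this geometric sum for $x<1/2$, and the last for $x>1/2$. At $x=1/2$ all terms are comparable.

*Lower bound in (ii).* Take $\gamma=1-x$ and fix a critical point $\xi$. Let $B_m$ be the set of couplings in the block at which $\xi$ first returns at time $m$. Choose a maximal $r_m$-separated subset of $B_m$, with $r_m$ evaluated at $A/2$. Its cardinality satisfies $\mathcal N_m\le C\epsilon N^m$.

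By (a), each point of $B_m$ lies within $CaN^{-m}$ of a chosen point. For $L+C\le n\le3L$, property (c) therefore gives

$$
A/2\le C\sum_{m\le n}\mathcal N_m\big(\epsilon N^{-n}+aN^{-m}\big).
$$

The second terms sum to $O(La\epsilon)=o(A)$. The first terms with $m<n-K$ sum to $O(N^{-K}A)$. For a large fixed $K$, some $m\in[n-K,n]$ must then have $\mathcal N_m\ge\epsilon N^m/C$.

Within $r_m/4$ of each chosen point of that order, there is a coupling $\hat a$ at which $F_m(\hat a,0)$ equals a target $\psi(\hat a)$. Let $m\le L/\gamma-C$, and set $\Delta=\eta AN^{-2\gamma m}$ with $\eta$ a small constant. Then $\Delta/r_m=O(\delta_m)\to0$.

The two derivatives of $F_m-\psi$ have the same sign and comparable size. Thus, for every $a\in[\hat a-\Delta,\hat a]$, there is $0\le v_0\le C\Delta$ with $F_m(a,v_0)=\psi(a)$. Equation (17) gives $\lambda_*(a)\le x\ln N$, once $\eta$ is small and the constant in $m\le L/\gamma-C$ is large.

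These intervals are disjoint, lie in $(0,2A]$, and have total length $\asymp A\delta_m$. Taking $n$ near $L$ for $x<1/2$, or near $L/\gamma$ for $x>1/2$, proves the bound.

For $x=1/2$, use $\asymp L$ such orders $m$, spaced by more than $m_0$. On an interval of order $m$, the orbit of $\xi$ has $|z_t|\ge\epsilon/2$ for $1\le t<m$, while $|z_{m+m_0}|\le C\eta\epsilon<\epsilon/2$. Intervals of different orders are therefore disjoint, and their lengths add up to $\asymp A\epsilon L$.

*Proof of (i).* Since $S_x(A)=o(A)$, only an upper bound on $\lambda_*$ is needed. Apply (c) in the $v$-direction with $n=\lfloor3L\rfloor$. It gives a point with $v_1\le Ca^2$ that first returns at a time $m\le3L$. Consequently

$$
a\in E_m\big(C\epsilon+CN^{m-3L}\big).
$$

By (16), the couplings with $m<3L-\sqrt L$ form a fraction $O(\epsilon L+N^{-\sqrt L})$ of the block. For all others, $F_m(a,\cdot)$ reaches a target at some $v_0\le v_1+r_m\le Ca^2N^{\sqrt L}$. Equation (17) then yields $\lambda_*/\ln N\le\frac23+O(L^{-1/2})$. ∎

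### 4.2 Stable states of the $T_2$ lattice

Let $a_n\sim\pi^2/(3\cdot4^n)$ be the coupling at which the critical point of $f$ has period $n$ with the itinerary of [5]. This orbit lands near $-1$, then near $1$, and stays on the increasing branch until it returns.

**Theorem 2.** *Let $N=2$. There are $a_*>0$ and $n_0$ such that the couplings in $(0,a_*)$ admitting a stable synchronized periodic state form exactly the disjoint intervals $[a_n^-,a_n^+]$, $n\ge n_0$. In each interval the stable state is unique up to time translation. Its period is $2n$ on $[a_n^-,a_n^0)$ and $n$ on $[a_n^0,a_n^+]$, where*

$$
\frac{a_n^--a_n}{a_n^2}\to-\frac{12}{\pi^2},\qquad
\frac{a_n^0-a_n}{a_n^2}\to-\frac{9}{\pi^2},\qquad
\frac{a_n^+-a_n}{a_n^2}\to\frac3{\pi^2}-\frac13 .\tag{20}
$$

The width of the $n$th interval is thus asymptotic to $(15/\pi^2-1/3)\,a_n^2$.

*Scaling limit.* For $N=2$, $z=2(1-a)\phi+a/2$ is an affine coordinate, in which $f$ becomes

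$$
z\mapsto z^2+\beta-\beta^2,\qquad\beta=2-3a/2 .
$$

Small copies of the quadratic family near the Chebyshev parameter are classical [11]. Here the Bloch multipliers must be rescaled along with the map.

Let $\Psi_a(u)=\beta-u+O(u^2)$ be the Poincaré function of the fixed point $\beta$. It is entire in $u$, holomorphic in $a$, and carries $u\mapsto2\beta u$ to the map above [12]. One has $\Psi_0(u)=2\cos\sqrt u$. Let $\chi_a$ be the local inverse of $\beta-\Psi_a$. Since the map is even, for small $z_0$,

$$
z_t=\Psi_a\Big((2\beta)^{t-1}\chi_a\big(z_0^2+3a-\tfrac94a^2\big)\Big),\qquad t\ge2 .\tag{21}
$$

On any bounded set, the zeros of $\Psi_a$ are simple and equal $u_j(a)=(j+\frac12)^2\pi^2+O(a)$, $j\ge0$. For $z_0=0$ and $t=n$, the argument in (21) equals $u_j(a)$ at a coupling

$$
a_{n,j}\sim(2j+1)^2\pi^2/(3\cdot4^n),\qquad a_{n,0}=a_n .
$$

Define

$$
\omega_j=(-1)^{j+1}\frac{(2j+1)\pi}6,\quad D=\frac{\omega_j}{a_{n,j}},\quad Z=Dz_0,\quad W=Dw,\quad c=3D^2(a-a_{n,j}).\tag{22}
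$$

For fixed $j$ and $n\to\infty$,

$$
Dz_n=Z^2+c+o(1),\qquad\prod_{t=0}^{n-1}2(z_t-w)=2(Z-W)\,(1+o(1)).\tag{23}
$$

These limits are locally uniform in complex $(Z,W,c)$, so they also hold for derivatives.

To prove them, observe that the argument in (21) at $t=n$ is

$$
u_j(a_{n,j})\Big[1+\frac{z_0^2+3(a-a_{n,j})}{3a_{n,j}}+O(na^2)\Big],
$$

and that $u\Psi_0'(u)=3\omega_j$ at $u=u_j(0)$. This gives the first relation. Differentiating it in $Z^2$ gives $\prod_{t=1}^{n-1}2z_t=D(1+o(1))$. Finally, $z_1\to-2$, and $z_t=2\cos\big((2j+1)\pi2^{t-n-1}\big)+o(1)$ for $2\le t<n$. These points are bounded away from zero, so $\prod_{t=1}^{n-1}(1-w/z_t)=1+O(na)$. The second relation follows.

*Every stable state enters this limit.* Take any sequence of stable cycles with $a\to0$. By (14) they meet the zone. Put

$$
\kappa_i=n_i-\ell_i=(n_i-L)+\log_2^+(|y_i|/a)\ge-C .
$$

Since $n_i\le\kappa_i+L$, Eq. (13) implies

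$$
\int\log_2|M_i|\,d\nu_I\ge\kappa_i/2-C .\tag{24}
$$

By stability, the left-hand sides have a nonpositive sum. Hence the mean of $\kappa_i$ over each cycle is bounded, and some index has $\kappa_i+\kappa_{i+1}\le C$.

For that excursion, $y_i$ and $y_{i+1}$ are $O(a)$, and its length $n$ satisfies $4^na\asymp1$. The argument in (21) at $t=n$ is bounded, and $\Psi_a$ is $O(a)$ there. Along a subsequence, the argument is therefore $u_j(a)+O(a)$ for one fixed $j$. Replacing $z_0$ by $0$ changes it by $O(a)$, and its logarithmic derivative in $a$ is $\asymp1/a$. Thus $a=a_{n,j}+O(a^2)$, and we may assume that $c$ converges.

Now give equal weight to the rescaled returns $Z_i=Dy_i$ of each cycle. Because the mean of $\kappa_i$ is bounded, the fraction with $|Z_i|>K$ is $O(1/\ln K)$. A subsequence of these measures converges to a probability measure $\mu$.

Equation (23) governs every return with bounded $Z_i$, so $\mu$ is invariant under $Q(Z)=Z^2+c$, where $c$ now denotes the limit. By Poincaré recurrence, $\mu$ is carried by the bounded orbits of $Q$.

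For large $K$, the returns with $|Z_i|>K$ make positive contributions in (24). Discarding them and using (23) gives $\int\ln g_I\,d\mu\le0$ for every interval $I$ between $0$ and $\omega_j$. Let $I$ shrink to an endpoint $W$. Then $g_I(Z)\to2|Z-W|$, and $g_I(Z)\ge|Z-W|/2$. Fatou's lemma yields

$$
U(W):=\int\ln\big(2|Z-W|\big)\,d\mu(Z)\le0\qquad\text{for all }W\text{ between }0\text{ and }\omega_j .\tag{25}
$$

The Appendix shows that this forces $j=0$ and $-5/4<c<1/4$.

*The edges.* In that range $Q$ has an attracting cycle of period one or two, except at the nondegenerate supercritical period doubling $c=-3/4$. By (23), the true return map has the same bifurcation structure. It therefore has a nonrepelling cycle of period one or two.

Every attracting or parabolic cycle of a polynomial attracts a finite critical point [12]. Hence $f$ has at most one nonrepelling real cycle, and the stable state must be the one just found.

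Its multiplier converges to one of

$$
\Lambda^{(1)}=1-\sqrt{1-4c}-2W,\qquad\Lambda^{(2)}=4(c+1)+4W(W+1),\qquad-\frac\pi6\le W\le0 .\tag{26}
$$

The convergence includes derivatives in $W$, and derivatives in $c$ away from the doubling point. There are two cases.

1. **Period $n$.** The multiplier is smallest at $W=0$, where it is at least $-1$ until the cycle doubles. It is largest at $k=\pi$. This maximum increases with $c$ and crosses $1$ transversally, at a value of $c$ tending to $\frac14-\frac{\pi^2}{36}$.

2. **Period $2n$.** The multiplier is largest at $W=0$, where it is at most $1$. Since $\pi/6>1/2$, it has a nondegenerate interior minimum near $W=-1/2$, with limiting value $4c+3$. This minimum increases with $c$ and crosses $-1$ transversally, at a value of $c$ tending to $-1$.

The stable couplings near $a_n$ thus form one closed interval. Substituting $c=-1,\ -\frac34,\ \frac14-\frac{\pi^2}{36}$ into $a=a_n+12c\,a_n^2/\pi^2$ gives (20). The sequence of stable cycles was arbitrary, so there are no other stable couplings sufficiently close to zero. ∎

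## 5. Discussion

The uncoupled lattice is a singular limit for the least unstable synchronized state. At a typical weak coupling, an orbit can leave a critical point at the maximal depth $L$ and close after about $3L$ steps. By (14), it loses one third of its instability. A larger loss requires a tuned coupling, and (18) measures how rare such couplings are.

For $T_2$, stability of the lattice is far more restrictive than stability of the map $f$. Attracting cycles of $f$ occur for a dense set of couplings [13]. At weak coupling, the spatial modes destabilize all of them except parts of one window per period, and the stable couplings below $A$ have measure $\asymp A^2$. At the upper edge of each stable interval, the mode $k=\pi$ becomes unstable. At the lower edge, the instability sets in at an interior wavenumber, with $\sin^2(k/2)\to3/\pi$.

Both theorems hold on the $d$-dimensional lattice with weight $a/2d$ per neighbor. There $w=\frac ad\sum_i\sin^2(k_i/2)$ still fills $[0,a]$. Its law is a mixture of arcsine laws on intervals of length $a/d$, so (13) and (14) are unchanged.

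The threshold $a_*$ comes from a compactness argument and is not explicit. The classification for $N\ge3$, the classification at intermediate couplings, and the corresponding questions for nonsynchronized states remain open.

## Appendix: The limiting stability problem

Let $\mu$ be the measure obtained in section 4.2. Its existence requires $c\le1/4$. Denote the fixed points of $Q$ by $\alpha\le1/2$ and $1-\alpha$.

If the roots of a monic polynomial $\Pi$ form a cycle $\mathcal C$ of $Q$, then $|\Pi(Q(Z))|=|\Pi(Z)\Pi(-Z)|$. Consequently

$$
\int_{\mathbb R\setminus\mathcal C}\ln|\Pi(-Z)|\,d\mu=0 .\tag{A.1}
$$

This is a version for measures of product identities known in arithmetic dynamics [14]. To justify it, set $G_K=\max(\ln|\Pi|,-K)$. Invariance gives $\int_{\mathbb R\setminus\mathcal C}(G_K\circ Q-G_K)\,d\mu=0$. As $K\to\infty$, the positive and negative parts of the integrand increase to those of $\ln|\Pi(-Z)|$, and the positive part is bounded.

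Each of the following cases contradicts (25).

**1. $j\ge2$.** By (6), the arcsine average of $U$ over the whole interval is at least $\ln(|\omega_j|/2)\ge\ln(5\pi/12)>0$.

**2. $j=1$.** The interval is $[0,\pi/2]$.

- If $\alpha\ge-1/4$, every bounded orbit converges to a fixed point, so $\mu$ is carried by the two fixed points. Take $W=\pi/2$ if $\alpha\ge0$, and $W=1/2$ otherwise. Both fixed points are farther than $1/2$ from $W$, so $U(W)>0$.
- If $-\pi/2\le\alpha<-1/4$, Eq. (A.1) gives $U(-\alpha)=\ln2+\mu(\{\alpha\})\ln|2\alpha|>0$.
- If $\alpha<-\pi/2$, bounded orbits satisfy $Q(Z)\ge\alpha-1$, that is, $Z^2\ge\alpha^2-1>1$. Hence $U(0)>0$.

**3. $j=0$ and $c=1/4$.** Here $\mu=\delta_{1/2}$, and $U(W)>0$ for $W<0$.

**4. $j=0$ and $5/4\le b\le1.43$, where $b=-c$.** The map $R=Q\circ Q$ sends $[-0.7,0.7]$ into $[-0.68,0.62]$. Since $U(0)\le0$, the measure $\mu$ gives positive mass to $[-\frac12,\frac12]$. The approximating cycles therefore enter $[-0.7,0.7]$, and by (23) every second return stays there. Thus $\mu=\frac12(\varrho+Q_*\varrho)$, where $\varrho$ is an $R$-invariant probability measure on that interval.

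Let $\{p,-1-p\}$ be the 2-cycle of $Q$. Then $b=1+p+p^2$ and $0<p<0.3247$. The function $b-(b^2-b)^2$ is concave, and exceeds $1.0518$ at both ends of the range of $b$. It follows that

$$
R(R(0))>1.0518^2-b>1+p^2-b=-p .
$$

Also $R(Z)>Z$ on $[-0.7,-p]$, because this interval lies in $(\alpha,p)$.

The smallest point $X$ of the support of $\varrho$ is the image of a point of $[X,R(0)]$. Since $R$ is unimodal there, $X\ge\min\{R(X),R(R(0))\}$. The preceding inequalities force $X\ge-p$.

As $R$ sends $[-p,p]$ into $[p,\infty)$, at least half the mass of $\varrho$ lies in $[p,\infty)$. Therefore

$$
\int(Z+Z^2)\,d\varrho\ge\tfrac12(p^2-p)+\tfrac12(p^2+p)=p^2,
\qquad
\int Z\,d\mu\ge\frac{p^2-b}2=-\frac{1+p}2 .
$$

Jensen's inequality now gives

$$
\int\ln(1+p-Z)\,d\mu\le\ln\tfrac32(1+p)<\ln2 .
$$

On the other hand, (A.1) for the 2-cycle $\mathcal C$, together with the contribution of $\mathcal C$ itself, yields

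$$
\int\big[\ln|Z+p|+\ln(1+p-Z)\big]\,d\mu=\tfrac12\mu(\mathcal C)\ln\big(4(b-1)\big)\ge0 .
$$

Subtracting shows that $U(-p)>0$, although $-p\in[-\pi/6,0]$.

**5. $j=0$ and $b=-c\ge1.43$.** Take $g=g_{[-0.38,0]}$ in (6), and write $Z_t=Q^t(Z)$ and $g_t=g(Z_t)$. It will be shown that every real $Z$ has

$$
g_0g_1\cdots g_{m-1}>1\qquad\text{for some }1\le m\le6 .\tag{A.2}
$$

By compactness, the margin is uniform on the support of $\mu$. Cutting orbits into such blocks then gives $\int\ln g\,d\mu>0$, contrary to (25).

One has $g\ge0.19$ everywhere, and $g>1$ outside $(-0.71,0.33)$. Outside $[-0.38,0]$, $\ln g$ is a concave increasing function of $|Z+0.19|$. This reduces the verification to five orbit segments at $b=1.43$, evaluated directly from (6):

| Row | Three successive points | Lower bounds for $g$ |
|---|---|---|
| 1 | $-\sqrt{0.23},\ -1.2,\ 0.01$ | $0.508,\ 2.001,\ 0.262$ |
| 2 | $-0.38,\ -1.2856,\ 0.2227\ldots$ | $0.190,\ 2.174,\ 0.779$ |
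| 3 | $-1.3,\ 0.26,\ -1.3624$ | $2.203,\ 0.857,\ 2.329$ |
| 4 | $-\sqrt{1.79},\ 0.36,\ -1.3004$ | $2.279,\ 1.066,\ 2.204$ |
| 5 | $-\sqrt{2.27},\ 0.84,\ -0.7244$ | $2.619,\ 2.042,\ 1.033$ |

Define

$$
H(Y)=g\big(-\sqrt{b+Y}\big)\,g(Y)\,\max\{1,g(Y^2-b)\}.
$$

On $[0.26,0.84]$, the product of the three values of $g$ increases with $b$ and is log-concave in $Y$. For $Y\ge0.84$, the product of the first two increases with both $b$ and $Y$. Rows 3–5 therefore give

$$
H(Y)>4.3\quad(Y\ge0.26),\qquad H(Y)>5.3\quad(Y\ge0.36).
$$

If $g_0>1$, then (A.2) holds with $m=1$. Otherwise $-0.71<Z<0.33$, and $Z_1=-\sqrt{b+Y}$ with $Y=Z_2$. Three possibilities remain.

*$Y\ge0.36$.* Here $g_0H(Y)>0.19\times5.3>1$, so $m=3$ or $m=4$ works.

*$Y\le0.01$.* Here $Z^2=b-\sqrt{b+Y}\ge0.23$, so $-0.71\le Z\le-\sqrt{0.23}$. On this interval, $g_0g_1$ increases with $b$ and is log-concave in $Z$. At the left end both factors exceed $1$. At the right end the product exceeds $1$, by row 1. Thus $m=2$ works.

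*$0.01\le Y\le0.36$.* At fixed $Y$, lowering $b$ to $1.43$ and taking $Z$ negative can only decrease $g_0g_1g_2$. For $-\sqrt{0.23}\le Z\le-0.38$ this product is then log-concave, because $b-Z^2$ and $R(Z)$ are concave there. Rows 1 and 2 show that it exceeds $1/4$. For larger $Y$, the factor $g_0$ stays equal to $0.19$ and the other two increase. Hence $g_0g_1g_2>1/4$ throughout.

For the original $b$, moreover, $Z_3<0$ and

$$
Z_4=(b-Y^2)^2-b\ge(1.43-0.36^2)^2-1.43>0.26 .
$$

Therefore $g_0g_1g_2H(Z_4)>4.3/4>1$, and $m=5$ or $m=6$ works.

This proves (A.2). The only case not excluded is $j=0$ with $-5/4<c<1/4$. ∎
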